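\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Derived}{\mathsf{D}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\loc}{\mathrm{Loc}}
\newcommand{\thick}{\mathrm{Thick}}
\newcommand{\fl}{\mathcal{L}}
\newcommand{\fib}{\mathrm{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\chains}{\mathrm{C}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\clA}{\mathsf{A}}
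\newcommand{\clF}{\mathsf{F}}
\DeclareMathOperator{\topd}{top}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On the string topology category of elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submanifold $N$ of a simply connected closed manifold $M$ determines a map from the loop homology of $M$ to the Hochschild cohomology of the endomorphisms of $N$ in the string topology category. Shamir showed that this map is an isomorphism for every $N$ when the homology of $\Omega M$ is a polynomial ring and a surjectivity condition holds. We show that polynomial growth suffices, with coefficients in any commutative ring, and we prove a converse over every field: if the map is an isomorphism for the diagonal of $M\times M$, then the homology of $\Omega M$ has polynomial growth. The same conclusion holds if the two sides are abstractly isomorphic for all submanifolds of $M^5$. We also give a necessary and sufficient condition for the map to be an isomorphism for a single submanifold.
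\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply connected, closed, oriented manifold of dimension $m$ and let $k$ be a commutative ring. Blumberg, Cohen and Teleman~\cite{BCT} organized the connected, closed, oriented submanifolds of $M$ into a differential graded category $\St_M$, the \emph{string topology category}. Up to a shift, the morphisms from $N_1$ to $N_2$ are the chains on the space of paths in $M$ from $N_1$ to $N_2$. In this paper a \emph{submanifold} is always a nonempty object of $\St_M$, and $\ee_N$ denotes its endomorphism algebra. Let $\fl M$ be the free loop space, and give its homology the Chas--Sullivan product.

\begin{question}[\cite{BCT}]
\label{que:BCT}
For which submanifolds $N\subset M$ are the algebras $H_{*+m}(\fl M;k)$ and $HH^*(\ee_N)$ isomorphic?
\end{question}

A positive answer was announced in~\cite{BCT} for null-homotopic inclusions and for composites of inclusions of fibres of fibrations. Shamir~\cite{Shamir} constructed a natural ring map
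\[ \varphi_N\colon H_{*+m}(\fl M;k)\to HH^*(\ee_N). \]
His main theorem says that $\varphi_N$ is an isomorphism for every $N$ under three hypotheses: $k$ is regular, $H_*(\Omega M;k)$ is a polynomial ring on finitely many generators of even degree, and $H_{*+m}(\fl M;k)\to H_*(\Omega M;k)$ is onto. This covers simply connected compact Lie groups over $\mathbb{Q}$, and $SU(n)$ over $\Int$.

We replace these hypotheses by a growth condition. For a field $\kappa$, a simply connected finite complex $X$ is \emph{$\kappa$-elliptic} if $\sum_{i\leq n}\dim H_i(\Omega X;\kappa)$ is bounded by a polynomial in $n$. This depends only on the characteristic of $\kappa$.

\begin{theorem}
\label{thm:elliptic}
Let $k$ be a commutative ring, and suppose that $M$ is $\kappa$-elliptic for every residue field $\kappa$ of $k$. Then $\varphi_N$ is an isomorphism for every submanifold $N\subset M$.
\end{theorem}

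Shamir's second hypothesis alone implies ours. The theorem applies, with any coefficients, to all simply connected compact Lie groups and their simply connected homogeneous spaces (Corollary~\ref{cor:homogeneous}). The principal result of the paper is that ellipticity is also necessary, in every characteristic, once powers of $M$ are taken into account.

\begin{theorem}
\label{thm:dichotomy}
Let $k$ be a field. The following are equivalent:
\begin{enumerate}
\item $M$ is $k$-elliptic;
\item $\varphi_N$ is an isomorphism for every $j\geq 1$ and every submanifold $N\subset M^j$;
\item $\varphi_N$ is an isomorphism for the diagonal $N\subset M\times M$;
\item for every submanifold $N\subset M^5$, the graded vector spaces $H_{*+5m}(\fl (M^5);k)$ and $HH^*(\ee_N)$ are isomorphic.
\end{enumerate}
\end{theorem}

So the elliptic manifolds form the largest class closed under products for which the conclusion of Theorem~\ref{thm:elliptic} holds. By (4), this stays true if one asks only for an abstract isomorphism, as in Question~\ref{que:BCT}. Failure already occurs in dimension four, for a $2$-sphere in $(S^2\times S^2)\#(S^2\times S^2)$ (Example~\ref{ex:sum}).

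To state the result for a single submanifold, let $R=\chains_*(\Omega M;k)$ and let $\fib_N$ be the homotopy fibre of $N\to M$. Then $W_N=\chains_*(\fib_N;k)$ is a compact $R$-module. We view $H^*(M;k)$ as the subring of constant loops in $H_{*+m}(\fl M;k)$, and let it act on $HH^*(\ee_N)$ through $\varphi_N$.

\begin{theorem}
\label{thm:criterion}
Let $k$ be a field and let $N\subset M$ be a submanifold. The following are equivalent:
\begin{enumerate}
\item $\varphi_N$ is an isomorphism;
\item $H_{*+m}(\fl M;k)$ and $HH^*(\ee_N)$ are isomorphic as graded $H^*(M;k)$-modules;
\item $k$ lies in the thick subcategory generated by $W_N$.
\end{enumerate}
\end{theorem}

The implication from (3) to (1) is due to Shamir when $H_*(\Omega M;k)$ is polynomial~\cite[Section~4]{Shamir}. He verified (3) by classifying all thick subcategories. We study a single thick subcategory instead, the one generated by the diagonal bimodule.

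\begin{theorem}
\label{thm:algebraic}
Let $k$ be a field, let $X$ be a simply connected finite complex and let $R=\chains_*(\Omega X;k)$. The following are equivalent:
\begin{enumerate}
\item $X$ is $k$-elliptic;
\item the adjoint action of the Hopf algebra $H_*(\Omega X;k)$ on itself is locally finite;
\item the bimodule $k$ lies in the thick subcategory generated by the bimodule $R$.
\end{enumerate}
\end{theorem}

Under Koszul duality, (3) says that $\chains^*(X;k)$ is proxy-small, in the sense of~\cite{DGI}, as a bimodule over itself. In that form the implication from (1) to (3) is known. It follows from work of Greenlees, Hess and Shamir~\cite{GHS} in characteristic zero, as observed by Briggs, Iyengar and Stevenson~\cite[Section~7]{BIS}, and from work of Benson, Greenlees and Shamir~\cite{BGS} in positive characteristic. We give one proof for all characteristics.

The new implication is from (3) to (1). The papers~\cite{GHS,BGS} deduce polynomial growth when the building proceeds by successive cones of self-maps, whereas (3) allows arbitrary cones and retracts. For commutative Noetherian rings the analogous statements characterize complete intersections; they are due to Pollitz~\cite{Pollitz} and to Briggs, Iyengar, Letz and Pollitz~\cite{BILP}. Those proofs use presentations by regular rings and cohomological operators. Ours uses the Hopf algebra structure of $H_*(\Omega X;k)$ to construct an abelian category of bimodules which contains the homology of everything finitely built by $R$. This category contains $k$ only if $X$ is elliptic. The construction borrows from Ringel's process of simplification~\cite{Ringel}, and from the finite conjugacy centre of a group and its Hopf algebra analogue~\cite{KLNY}.

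Two points remain open. First, the submanifolds produced by Theorem~\ref{thm:dichotomy} lie in powers of $M$. We do not know whether every non-elliptic $M$ itself contains a submanifold for which $\varphi_N$ is not an isomorphism; we prove this only for the families in Examples~\ref{ex:sum} and~\ref{ex:highly}. Second, for a single $N$ we do not know whether an abstract ring isomorphism forces $\varphi_N$ to be an isomorphism.

\subsection*{Organization of this paper}
Section~\ref{sec:string} sets up the categories we use. Section~\ref{sec:hochschild} expresses the failure of $\varphi_N$ in terms of one ring $B_W$. Section~\ref{sec:finite} gives a sufficient condition for $W_N$ to finitely build $k$, and Section~\ref{sec:induced} gives a necessary one. Section~\ref{sec:proofs} contains the proofs of the main results and the examples.

\subsection*{Notation and terminology}
Gradings are homological. For a differential graded module $Y$ we write $\pi_*Y$ for its homology and put $\topd Y=\sup\{i \mid \pi_iY\neq 0\}$. Functors of differential graded modules are derived, and $\ext^i=\pi_{-i}\Hom$. We put $R^e=R\otimes R^{\mathrm{op}}$ and $HH^*(R)=\ext^*_{R^e}(R,R)$. Functors of graded modules over Hopf algebras are not derived, elements are homogeneous, and $K^+$ is the positive degree part of $K$.

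The thick and the localizing subcategory generated by $W$ are written $\thick(W)$ and $\loc(W)$. If $W$ and $Y$ are compact and $Y\in\loc(W)$, then $Y\in\thick(W)$, by~\cite[Lemma~2.2]{Neeman}. A module $Y$ is \emph{$W$-null} if $\Hom(W,Y)=0$.

\section{The string topology category and local systems}
\label{sec:string}

\subsection*{Modules as local systems}
For a connected pointed space $X$, let $R_X=\chains_*(\Omega X;k)$ and let $\Derived(X)$ be its derived category. Equivalently, $\Derived(X)$ is the derived category of local systems of chain complexes on $X$. A map $f\colon N\to X$ gives a pullback functor $f^*$ with a left adjoint $f_!$. For connected $N$ these are restriction and induction along $R_N\to R_X$. We put $W_N=f_!k\simeq\chains_*(\fib_N;k)$ and recall some standard facts.

The module $W_N$ depends only on the homotopy class of $f$, and $N\mapsto W_N$ preserves homotopy pushouts of spaces over $X$. We have $W_{\mathrm{pt}}=R_X$, $W_X=k$ and $k\otimes_{R_X}W_N\simeq\chains_*(N;k)$. A cell structure on $N$ gives one on $W_N$, with a cell $\Sigma^iR_X$ for each $i$-cell. In particular $W_N$ is compact when $N$ is a finite complex. If $N\times T$ maps to $X$ through the projection to $N$, then $W_{N\times T}\simeq W_N\otimes\chains_*(T;k)$.

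We identify $R_{X\times X'}$ with $R_X\otimes R_{X'}$ and write $\boxtimes$ for the external tensor product, so that $W_{N\times N'}\simeq W_N\boxtimes W_{N'}$. With $R=R_X$, reversal of loops identifies $\Derived(X\times X)$ with the derived category of $R^e$. For the diagonal $\delta\colon X\to X\times X$ we then have
\[ \delta_!k\simeq R,\qquad \delta_!R\simeq R^e. \]

Suppose $X$ is simply connected. Then $\pi_0R=k$, so the layers of the Postnikov tower of an $R$-module are $k$-modules with trivial action. Over a field, it follows that a module with finite dimensional homology lies in $\thick(k)$.

\subsection*{The string topology category}
Following~\cite{BCT,Shamir}, we regard $\St_M$ as the full subcategory of $\Derived(M)$ on the modules $W_N$. Thus $\ee_N=\End_R(W_N)$, where $R=R_M$. We identify $H_{*+m}(\fl M;k)$ with $HH^{-*}(R)$ by Malm's ring isomorphism~\cite{Malm}. We also use Poincar\'e duality with local coefficients~\cite{DGI,Malm}, which is a natural equivalence
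\begin{equation}
\label{eq:PD}
k\otimes_RY\simeq\Sigma^m\Hom_R(k,Y)\qquad (Y\in\Derived(M)).
\end{equation}

\section{Hochschild cohomology and localization}
\label{sec:hochschild}

In this section $R=R_M$, $W$ is a compact $R$-module and $\ee=\End_R(W)$. We let $\ee$ act on $W$ from the right; passing to the opposite algebra does not affect Hochschild cohomology.

\subsection*{The map $\varphi$ and its obstruction}
Let $W^\natural=\Hom_R(W,R)$ and $\Gamma=W\otimes_\ee W^\natural$. Evaluation gives a triangle of bimodules
\[ \Gamma\xrightarrow{\ \epsilon\ }R\to L. \]
Write $\Gamma Y=\Gamma\otimes_RY$ and $LY=L\otimes_RY$. By~\cite{DG}, $\Gamma Y$ lies in $\loc(W)$ and $LY$ is $W$-null. These two properties characterize the triangle $\Gamma Y\to Y\to LY$.

Put $\hat R=\Hom_R(\Gamma,R)\simeq\Hom_\ee(W^\natural,W^\natural)$. Shamir~\cite[Section~4]{Shamir} shows that $\ext^*_{R^e}(R,\hat R)\cong HH^*(\ee)$, and defines $\varphi_W$ as the map induced by $R\to\hat R$. By adjunction, $\varphi_W$ is therefore the map
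\begin{equation}
\label{eq:phi}
\epsilon^*\colon HH^*(R)=\ext^*_{R^e}(R,R)\to\ext^*_{R^e}(\Gamma,R)\cong HH^*(\ee).
\end{equation}

\begin{definition}
Let $B_W=\Hom_R(k,Lk)\simeq\End_R(Lk)$ and $J_W=\Hom_R(k,\Gamma k)$.
\end{definition}

The ring $B_W$ depends only on $\thick(W)$. It vanishes if and only if $Lk=0$, that is, if and only if $k\in\thick(W)$. There is a triangle
\begin{equation}
\label{eq:triangle}
J_W\to\chains^*(M;k)\to B_W
\end{equation}
whose second map is the ring map $\End_R(k)\to\End_R(Lk)$. For a bimodule $Y$ and a $k$-module $V$ with trivial action, adjunction and \eqref{eq:PD} give
\begin{equation}
\label{eq:dual}
\Hom_{R^e}(Y,V)\simeq\Hom_k(k\otimes_RY\otimes_Rk,V)\simeq\Hom_k(\Sigma^m\Hom_R(k,Y\otimes_Rk),V).
\end{equation}

\begin{proposition}
\label{pro:sufficient}
Over any commutative ring $k$, if $B_W=0$ then $\varphi_W$ is an isomorphism.
\end{proposition}
\begin{proof}
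By \eqref{eq:dual}, $\Hom_{R^e}(L,V)=0$ for every trivial module $V$. The bimodule $R$ is the homotopy limit of its Postnikov tower, so $\Hom_{R^e}(L,R)=0$. Now use \eqref{eq:phi}.
\end{proof}

\subsection*{The top degree}
The next lemma lets us pass back from coefficients in $R$ to coefficients in $k$.

\begin{lemma}
\label{lem:degree}
Let $k$ be a field, $Y$ a bimodule and $t$ an integer. Then $\ext^i_{R^e}(Y,R)=0$ for all $i>t$ if and only if $\ext^i_{R^e}(Y,k)=0$ for all $i>t$. In that case the augmentation induces an isomorphism $\ext^t_{R^e}(Y,R)\cong\ext^t_{R^e}(Y,k)$.
\end{lemma}
\begin{proof}
Suppose that $\ext^{>t}_{R^e}(Y,Z)=0$. Let $Z_\infty$ be the homotopy limit of a tower $\cdots\to Z_1\to Z_0=Z$ in which the fibre of $Z_n\to Z_{n-1}$ is a finite sum of copies of $\Sigma^nZ$. The homology of $\Hom_{R^e}(Y,\Sigma^nZ)$ vanishes below degree $n-t$, so the tower $\ext^i_{R^e}(Y,Z_n)$ is eventually constant for each $i$. It follows that $\ext^{>t}_{R^e}(Y,Z_\infty)=0$ and $\ext^t_{R^e}(Y,Z_\infty)\cong\ext^t_{R^e}(Y,Z)$.

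Taking the Postnikov tower of the bimodule $R$, with $Z=k$, proves one implication and the last assertion. For the other implication take $Z_n=\delta_!\tau_{\leq n}R$, so that $Z=\delta_!k=R$. Since $\delta_!$ preserves connectivity, $Z_\infty=\delta_!R=R^e$. Hence $\ext^{>t}_{R^e}(Y,R^e)=0$. The bimodule $k$ has finitely many cells $\Sigma^iR^e$, all with $i\geq0$, so $\ext^{>t}_{R^e}(Y,k)=0$.
\end{proof}

Taking $Y=R$ recovers the fact that $HH^{>m}(R)=0$ and $HH^m(R)\cong H^m(M;k)$. Let $\omega$ span $HH^m(R)$. Up to a scalar it is the class of a point in $H_0(\fl M;k)$.

\begin{proposition}
\label{pro:necessary}
Let $k$ be a field and suppose that $B_W\neq0$.
\begin{enumerate}
\item If $HH^{>m}(\ee)=0$, then $\varphi_W(\omega)=0$.
\item We have $\sup\{i\mid HH^i(\ee)\neq0\}=m+\topd J_W$, and $\pi_iJ_W\cong\pi_{i+1}B_W$ for $i\geq0$.
\item If $HH^*(\ee)\cong HH^*(R)$ as graded vector spaces, then $\topd B_W=1$.
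\end{enumerate}
\end{proposition}
\begin{proof}
Since $1\neq0$ in $\pi_0B_W$, the map $H^0(M;k)\to\pi_0B_W$ is injective. By \eqref{eq:triangle}, the map $\pi_0J_W\to H^0(M;k)$ is zero and $\pi_iJ_W\cong\pi_{i+1}B_W$ for $i\geq0$. By \eqref{eq:dual}, $\ext^i_{R^e}(\Gamma,k)$ is dual to $\pi_{i-m}J_W$. So (2) follows from Lemma~\ref{lem:degree} and \eqref{eq:phi}.

In case (1), the lemma identifies $\varphi_W$ in degree $m$ with $\ext^m_{R^e}(R,k)\to\ext^m_{R^e}(\Gamma,k)$. This is the dual of the zero map $\pi_0J_W\to H^0(M;k)$. In case (3), part (2) gives $\topd J_W=0$, and hence $\topd B_W=1$.
\end{proof}

\subsection*{Products and change of coefficients}
\begin{lemma}
\label{lem:product}
\leavevmode
\begin{enumerate}
\item Let $k$ be a field, let $M'$ be a second manifold with $R'=R_{M'}$, and let $W'$ be a compact $R'$-module, possibly zero. If $V=(W\boxtimes R')\oplus(R\boxtimes W')$, then $B_V\simeq B_W\otimes B_{W'}$.
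\item If $W$ is defined over $\Int$, then $B_{W\otimes k}\simeq B_W\otimes_\Int k$ for every commutative ring $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma'$ and $L'$ be the functors attached to $W'$. As $W$ and $W'$ are compact, the K\"unneth formula shows that $Lk\boxtimes L'k$ is $V$-null. The fibre of $k\boxtimes k\to Lk\boxtimes L'k$ is an extension of $\Gamma k\boxtimes k$ and $Lk\boxtimes\Gamma'k$, and both lie in $\loc(V)$. Hence $B_V=\Hom(k\boxtimes k,Lk\boxtimes L'k)\simeq B_W\otimes B_{W'}$.

Similarly, $L\Int\otimes k$ is $(W\otimes k)$-null and $\Gamma\Int\otimes k\in\loc(W\otimes k)$. Part (2) follows because the trivial module $\Int$ is compact.
\end{proof}

\section{Locally finite modules}
\label{sec:finite}

In this section and the next, $k$ is a field.

\subsection*{Torsion modules}
Let $K$ be a connected graded algebra of finite type and let $U$ be a graded $K$-module. An element of $U$ is \emph{invariant} if $K^+$ annihilates it. We call $U$ \emph{torsion-free} if it has no nonzero invariant element, and \emph{torsion} if every nonzero quotient of $U$ has one. Equivalently, $U$ is torsion if it has a well-ordered, continuous, exhaustive filtration whose subquotients are shifts of $k$. Torsion modules are closed under submodules, quotients, sums and extensions. Every map from a torsion module to a torsion-free module is zero.

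A module is \emph{locally finite} if it is a union of finite dimensional submodules. Such a module is torsion. If $K$ is finitely generated, then each left ideal $K_{\geq n}$ is finitely generated. In that case locally finite modules are closed under extensions, and so every torsion module is locally finite.

\subsection*{Building the trivial module}
\begin{lemma}
\label{lem:ghost}
Let $N$ be a simply connected finite complex such that $K=H_*(\Omega N;k)$ is left Noetherian. If $Y\in\Derived(N)$ and $\pi_*Y$ is locally finite, then $Y\in\loc(k)$.
\end{lemma}
\begin{proof}
Let $R=R_N$ and $d=\dim N$. The modules with locally finite homology form a localizing subcategory containing $k$. Replacing $Y$ by its $k$-nullification, we may assume that $Y$ is $k$-null, and must show that $Y=0$.

Call a map a \emph{ghost} if it is zero on homology. The skeleta of $N$ give the bimodule $R=\delta_!k$ a filtration with $d+1$ free layers. Tensoring with any $R$-module gives that module a filtration with $d+1$ free layers. By the ghost lemma~\cite{Christensen}, every composite of $d+1$ ghosts in $\Derived(N)$ is zero.

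Let $P$ be compact. Then $\pi_*P$ is finitely generated and $\tau_{<n}P\in\thick(k)$, so $\tau_{\geq n}P$ is compact too. We claim that for every $\xi\colon P\to Y$ and every $q\geq1$, the restriction of $\xi$ to $\tau_{\geq n}P$ is a composite of $q$ ghosts for all large $n$. For $q=1$ this holds because the image of $\pi_*\xi$ is finite dimensional. For the inductive step we may first truncate $P$, and so assume that $\xi$ is a ghost. Choose a map from a finitely generated free module to $P$ which is onto on homology, and let $g\colon P\to P'$ be its cone. Then $g$ is a ghost, $P'$ is compact, and $\xi=\xi'g$ for some $\xi'$. For large $n$ the restriction of $\xi'$ to $\tau_{\geq n}P'$ is a composite of $q$ ghosts. Since $\tau_{\geq n}g$ is a ghost, the claim follows for $q+1$.

Taking $q=d+1$, we see that every map $\Sigma^iR\to Y$ factors through some $\tau_{<n}\Sigma^iR$. This module lies in $\thick(k)$, so the map is zero. Hence $\pi_*Y=0$.
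\end{proof}

\begin{proposition}
\label{pro:builds}
Let $f\colon N\to X$ be a map of simply connected finite complexes. Suppose that $K=H_*(\Omega N;k)$ is left Noetherian and that $H_*(\fib_N;k)$ is a locally finite $K$-module. Then $k\in\thick(W_N)$ in $\Derived(X)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ghost}, $f^*f_!k\in\loc(k)$. The functor $f^*f_!$ preserves coproducts, so it preserves $\loc(k)$. Consequently
\[ (f_!f^*)^{j+1}k=f_!(f^*f_!)^jk\in\loc(W_N)\qquad(j\geq0). \]
These modules form the bar resolution of $k$ for the comonad $f_!f^*$. The augmented resolution splits after applying $f^*$, which is conservative and preserves homotopy colimits. So its realization is $k$, and $k\in\loc(W_N)$. Both modules are compact.
\end{proof}

\subsection*{Elliptic spaces}
The loop space homology of a simply connected finite complex has finite depth~\cite{FHLT}. For such Hopf algebras, Theorems B and C of F\'elix, Halperin and Thomas~\cite{FHT} give the following; see~\cite[Section~4]{JM} for this formulation.

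\begin{theorem}[F\'elix, Halperin and Thomas]
\label{thm:FHT}
Let $X$ be $k$-elliptic and let $H=H_*(\Omega X;k)$. In characteristic zero, $H$ is the enveloping algebra of a finite dimensional graded Lie algebra. In positive characteristic, $H$ has a finitely generated central sub Hopf algebra $C$ such that $H/HC^+$ is finite dimensional.
\end{theorem}

\begin{corollary}
\label{cor:FHT}
If $X$ is $k$-elliptic, then $H$ is left Noetherian and its adjoint action is locally finite.
\end{corollary}
\begin{proof}
In characteristic zero both statements follow from the Poincar\'e--Birkhoff--Witt filtration, whose terms are finite dimensional and stable under the adjoint action. In positive characteristic, $H$ is a finite module over the Noetherian algebra $C$, and the adjoint action factors through $H/HC^+$.
\end{proof}

\section{Induced modules over Hopf algebras}
\label{sec:induced}

The Hopf algebras in this section are connected, graded, cocommutative and of finite type. We write $\Delta$ for a coproduct and $\bar\Delta$ for the reduced coproduct. Our aim is a converse to Proposition~\ref{pro:builds}.

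\subsection*{Two preliminary lemmas}
Call a class of graded modules \emph{wide} if it contains $0$, is closed under isomorphisms and shifts, and contains the kernel and cokernel of every map between its members. The first lemma is a form of the argument of~\cite{Ringel}.

\begin{lemma}
\label{lem:wide}
Let $\clA$ be wide, and let $\clF$ be the class of modules having a finite filtration with subquotients in $\clA$. Then $\clF$ is wide and closed under extensions.
\end{lemma}
\begin{proof}
Closure under extensions is clear. Let $g\colon U\to V$ be a map between members of $\clF$. Suppose first that $U\in\clA$, and induct on the length of a filtration of $V$. Choose $V'\subset V$ with a shorter filtration and $V/V'\in\clA$. Let $g''\colon U\to V/V'$ be the composite. Then $\ker g''\in\clA$, and $g$ restricts to $g'\colon\ker g''\to V'$. We have $\ker g=\ker g'$ and an exact sequence
\[ 0\to\coker g'\to\coker g\to\coker g''\to0, \]
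so $\ker g$ and $\coker g$ lie in $\clF$.

In general, induct on the length of a filtration of $U$, for all $V$ at once. Choose $U'\subset U$ with a shorter filtration and $U/U'\in\clA$. Let $g'$ be the restriction of $g$ to $U'$, and let $g''\colon U/U'\to\coker g'$ be the induced map. Then $\coker g=\coker g''$, and $\ker g$ is an extension of $\ker g''$ by $\ker g'$.
\end{proof}

\begin{lemma}
\label{lem:invariant}
Let $U$ and $V$ be modules over a Hopf algebra $K$, and let $w\in U\otimes V$ be a nonzero invariant element. Let $d$ be least such that the component $w_d\in U\otimes V_d$ is nonzero. Then $w_d$ is a sum of tensors whose first factors are invariant. In particular, if $U$ is torsion-free then so is $U\otimes V$.
\end{lemma}
\begin{proof}
For $a\in K^+$, the component of $aw$ in $U\otimes V_d$ is $(a\otimes1)w_d$. Expand $w_d$ in a basis of $V_d$.
\end{proof}

\subsection*{A wide class avoiding the trivial module}
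Let $K'\subset G$ be Hopf algebras. The quotient $Q=G\otimes_{K'}k$ is a coalgebra and a left $G$-module. Let $p\colon G\to Q$ be the projection, and put
\[ \rho=(p\otimes1)\Delta\colon G\to Q\otimes G. \]
This coaction is left $G$-linear for the diagonal action on the target, and right $K'$-linear. By Milnor and Moore~\cite[Section~4]{MM}, there is an isomorphism
\begin{equation}
\label{eq:MM}
G\cong Q\otimes K'
\end{equation}
of left $Q$-comodules and right $K'$-modules, taking $1$ to $1\otimes1$. In particular $G$ is free over $K'$, and $K'=\{g\mid\rho(g)=1\otimes g\}$. The element $1\in Q$ is $K'$-invariant, so $Q=k\oplus Q^+$ as a $K'$-module.

\begin{lemma}
\label{lem:maximal}
Let $K\subset G$ be Hopf algebras. There is an intermediate Hopf algebra $K'$ such that, as $K$-modules, $K'\otimes_Kk$ is torsion and $Q^+=(G\otimes_{K'}k)^+$ is torsion-free.
\end{lemma}
\begin{proof}
By Zorn's lemma, choose $K'$ maximal such that $K'\otimes_Kk$ is torsion over $K$. Suppose that $Q^+$ has a nonzero $K$-invariant element, and choose one, $y$, of least degree. The map $\bar\Delta\colon Q^+\to Q^+\otimes Q^+$ is $K$-linear, so $\bar\Delta y$ is invariant. By Lemma~\ref{lem:invariant} and the choice of $y$, it is zero. Thus $k\oplus ky$ is a subcoalgebra of $Q$ on which $K$ acts trivially. Put
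\[ D=\{g\in G\mid\rho(g)\in(k\oplus ky)\otimes G\}. \]
This is a $K$-sub-bimodule of $G$ containing $K'$. The identity $(\rho\otimes1)\Delta=(1\otimes\Delta)\rho$ shows that $\Delta D\subset D\otimes G$. By cocommutativity, $D$ is a subcoalgebra.

For $g\in D$ write $\rho(g)=1\otimes g+y\otimes\partial g$. Since $y$ is primitive, coassociativity gives $\rho(\partial g)=1\otimes\partial g$, so $\partial g\in K'$. The map $\partial\colon D\to K'$ has kernel $K'$, and it is onto by \eqref{eq:MM}. It is right $K$-linear, and it is left $K$-linear up to the Koszul sign because $y$ is invariant. We obtain an exact sequence of $K$-bimodules
\[ 0\to K'\to D\to\Sigma^{|y|}K'\to0. \]
Hence $D$ is free as a right $K$-module and $D\otimes_Kk$ is torsion. The functor $D\otimes_K-$ is exact and preserves unions, so it preserves torsion modules. Therefore $D\otimes_K\cdots\otimes_KD\otimes_Kk$ is torsion for any number of factors.

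Let $K''$ be the subalgebra generated by $D$. It is a connected sub-bialgebra, hence a sub Hopf algebra, and it is strictly larger than $K'$. The module $K''\otimes_Kk$ is a quotient of the sum of the torsion modules just found. This contradicts maximality.
\end{proof}

\begin{proposition}
\label{pro:wide}
Let $K\subset G$ be Hopf algebras such that $G\otimes_Kk$ is not torsion over $K$. Then there is a wide class $\clF$ of $G$-modules, closed under extensions, which contains $G\otimes_Kk$ and does not contain $k$.
\end{proposition}
\begin{proof}
Take $K'$ and $Q$ as in Lemma~\ref{lem:maximal}. The hypothesis gives $K'\neq G$, so $\dim Q>1$. For a $K'$-module $U$ put $IU=G\otimes_{K'}U$. The functor $I$ is exact, and $\rho$ induces a $G$-linear coaction $\rho_U\colon IU\to Q\otimes IU$. By \eqref{eq:MM}, $IU\cong Q\otimes U$ as a comodule. Hence the $K$-linear map
\[ IU\to Q^+\otimes IU,\qquad x\mapsto\rho_U(x)-1\otimes x, \]
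has kernel $U$. By Lemma~\ref{lem:invariant}, $IU/U$ is torsion-free over $K$.

Let $U_1$ be a $K'$-module which is torsion over $K$. Every $K'$-linear map $U_1\to IU$ then lands in $U$, so
\[ \Hom_G(IU_1,IU)=\Hom_{K'}(U_1,IU)=\Hom_{K'}(U_1,U). \]
Let $\clA$ be the class of $G$-modules isomorphic to $IU$ for some $K'$-module $U$ which is torsion over $K$. Every map between members of $\clA$ is induced from $K'$, and $I$ is exact, so $\clA$ is wide. It contains $G\otimes_Kk=I(K'\otimes_Kk)$. Let $\clF$ be the class given by Lemma~\ref{lem:wide}. A nonzero member of $\clF$ contains a nonzero module $IU$, and so has dimension at least $\dim Q>1$. Thus $k\notin\clF$.
\end{proof}

\begin{corollary}
\label{cor:torsion}
Let $f\colon N\to X$ be a map of simply connected finite complexes such that $K=H_*(\Omega N;k)$ injects into $G=H_*(\Omega X;k)$. Then $H_*(\fib_N;k)\cong G\otimes_Kk$. If $k\in\thick(W_N)$, then this module is torsion over $K$.
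\end{corollary}
\begin{proof}
Since $G$ is free over $K$, the K\"unneth spectral sequence for $W_N=R_X\otimes_{R_N}k$ gives the first statement. Suppose that $G\otimes_Kk$ is not torsion, and take $\clF$ as in Proposition~\ref{pro:wide}. The $R_X$-modules with homology in $\clF$ form a thick subcategory. Indeed, the homology of a cone is an extension of a kernel by a cokernel, and the homology of a retract is the kernel of an idempotent. This subcategory contains $W_N$ but not $k$.
\end{proof}

\subsection*{The adjoint action}
\begin{proposition}
\label{pro:growth}
Let $X$ be a simply connected finite complex and let $H=H_*(\Omega X;k)$. If $H$ is torsion under its adjoint action, then $X$ is $k$-elliptic.
\end{proposition}
\begin{proof}
Let $G=G(n)$ be the sub Hopf algebra generated by $H_{\leq n}$. We first show that $G$ is left Noetherian and has polynomial growth. The adjoint action of $G$ on itself is torsion. Since $G$ is finitely generated, this action is locally finite, and $C=\ad(G)H_{\leq n}$ is finite dimensional. By cocommutativity $\Delta$ is equivariant for the adjoint action. So $C$ is an $\ad$-stable subcoalgebra, and it generates $G$.

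We construct $\ad$-stable subcoalgebras $k=C_0\subset\cdots\subset C_r=C$ with $C_i=C_{i-1}\oplus kc_i$ and $\bar\Delta c_i\in C_{i-1}\otimes C_{i-1}$. Given $C_{i-1}\neq C$, consider the $\ad$-stable space
\[ \{c\in C^+\mid\bar\Delta c\in C_{i-1}\otimes C_{i-1}\}. \]
It contains the elements of least degree in $C\setminus C_{i-1}$. Let $c_i$ be an element of this space, outside $C_{i-1}$, of the largest possible degree. Then $\ad(G^+)c_i\subset C_{i-1}$, as required.

The subalgebra $G_i$ generated by $C_i$ is $\ad$-stable. Write $\Delta c_i=\sum c'\otimes c''$. For $g\in G_{i-1}$, the identity $c_ig=\sum\pm\ad(c')(g)\,c''$ shows that the graded commutator $[c_i,g]$ lies in $G_{i-1}$. By induction and the Hilbert basis theorem~\cite[Theorem~1.2.10]{MR}, each $G_i$ is left Noetherian. Moreover $G$ is spanned by the monomials $c_1^{j_1}\cdots c_r^{j_r}$, so it has polynomial growth.

It remains to show that $H=G(n)$ for some $n$. A map between finitely generated free $H$-modules is induced from some $G(n)$. Since $G(n)$ is Noetherian and $H$ is free over it, the kernel of the map is finitely generated. Thus $H$ is graded left coherent, and so every compact $R_X$-module has finitely presented homology. The module $k$ is compact because $X$ is finite. Hence $H^+$ is a finitely generated left ideal, and $H$ is a finitely generated algebra.
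\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:algebraic}}
Let $H=H_*(\Omega X;k)$ and consider $\delta\colon X\to X\times X$, for which $\delta_!k=R$. On loop space homology $\delta$ induces the injection $\Delta\colon H\to H\otimes H$. Let $S$ be the antipode. The map $a\otimes b\mapsto aS(b)$ identifies the homology $(H\otimes H)\otimes_Hk$ of the homotopy fibre with the adjoint module $H$.

Now (1) implies (2) by Corollary~\ref{cor:FHT}, and it implies (3) by that corollary and Proposition~\ref{pro:builds}. Condition (2) implies that the adjoint module is torsion, and so does (3), by Corollary~\ref{cor:torsion}. In either case Proposition~\ref{pro:growth} gives (1).\qed

\subsection*{Proof of Theorem~\ref{thm:elliptic}}
For a commutative ring $\Lambda$, write $B(\Lambda)$ for the ring $B_{W_N}$ formed with coefficients in $\Lambda$. Let $\kappa$ be a field for which $M$ is elliptic. By Theorem~\ref{thm:algebraic}, the bimodule $\kappa$ lies in $\thick(R)$. Applying $-\otimes_RW_N$ shows that $\thick(W_N)$ contains $\chains_*(N;\kappa)$ with trivial action. This has $\kappa$ as a retract, so $B(\kappa)=0$.

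Let $F$ be a prime field. By Lemma~\ref{lem:product},
\[ F\otimes_\Int B(k)\simeq B(F)\otimes_F(F\otimes_\Int k). \]
If the derived tensor product $F\otimes_\Int k$ is nonzero, then $k$ has a residue field of the same characteristic as $F$, and so $B(F)=0$. Thus $F\otimes_\Int B(k)=0$ for every prime field $F$, which forces $B(k)=0$. Proposition~\ref{pro:sufficient} completes the proof.\qed

\subsection*{Proof of Theorem~\ref{thm:criterion}}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{pro:sufficient}. Assume (2). Then $HH^{>m}(\ee_N)=0$. The class $\omega$ lies in $H^*(M;k)$ and acts nontrivially on $HH^*(R)$. So it acts nontrivially on $HH^*(\ee_N)$, and $\varphi_N(\omega)\neq0$. By Proposition~\ref{pro:necessary}(1) we have $B_{W_N}=0$, which is (3).\qed

\subsection*{Proof of Theorem~\ref{thm:dichotomy}}
Powers of an elliptic manifold are elliptic, so (1) implies (2) by Theorem~\ref{thm:elliptic}. Clearly (2) implies (3) and (4). Theorem~\ref{thm:criterion} for $M\times M$, together with Theorem~\ref{thm:algebraic}, shows that (3) implies (1).

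Suppose finally that $M$ is not elliptic, so that $m\geq3$. We construct a submanifold of $M^5$ violating (4). Let $W=\delta_!k\in\Derived(M^2)$. By Theorem~\ref{thm:algebraic}, $B_W\neq0$. In $\Derived(M^4)$ put
\[ V=(W\boxtimes R_{M^2})\oplus(R_{M^2}\boxtimes W). \]
The idea is that $B_V\simeq B_W\otimes B_W$ cannot have top degree $1$. We need a connected manifold which generates the same thick subcategory as $V$.

Map $Z=M\times M\times S^1$ to $M^4$ by $(x,y,z)\mapsto(x,x,y,y)$. Choose closed $(m+1)$-discs $D_1,D_2\subset M\times S^1$ whose projections to $S^1$ are disjoint. The sets
\[ \{(x,y,z)\mid(y,z)\in D_1\}\qquad\text{and}\qquad\{(x,y,z)\mid(x,z)\in D_2\} \]
are disjoint copies of $M\times D^{m+1}$ in $Z$. Let $Z'$ be the closure of their complement. Let $T$ be $S^1\times S^m$ with an open disc removed, and form $N$ by gluing two copies of $M\times T$ to $Z'$ in their place. This is a connected, closed, orientable manifold of dimension $2m+1$. Extending the identity of $\partial T$ to a map $T\to D^{m+1}$ gives a map $N\to Z\to M^4$.

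On the two copies of $M\times T$, this map is homotopic to projection onto $M$ followed by $x\mapsto(x,x,*,*)$ and $y\mapsto(*,*,y,y)$ respectively. The same holds for the two copies of $M\times D^{m+1}$. So there are triangles in $\Derived(M^4)$
\[ W_{Z'}\to W_Z\to\Sigma^{m+1}V,\qquad W_{Z'}\to W_N\to V\otimes\chains_*(T,\partial T;k). \]
Since $W$ is compact, $W_Z\simeq(W\boxtimes W)\otimes\chains_*(S^1;k)$ lies in $\thick(V)$. Hence $W_N\in\thick(V)$. Conversely, the composite
\[ V\otimes\chains_*(T;k)\to W_N\to V\otimes\chains_*(T,\partial T;k) \]
is induced by $\chains_*(T;k)\to\chains_*(T,\partial T;k)$, which is an isomorphism on $H_1\cong k$. So $\Sigma V$ is a retract of $W_N$, and $\thick(W_N)=\thick(V)$.

Compose with the inclusion $M^4\times\{*\}\subset M^5$. As $5m>2\dim N$, the resulting map is homotopic to an embedding. Its module $W_N\boxtimes R_M$ generates the same thick subcategory as $V\boxtimes R_M$. Applying Lemma~\ref{lem:product} twice, the associated ring is
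\[ B_W\otimes B_W\otimes\chains^*(M;k). \]
This is nonzero, and its top degree $2\topd B_W$ is even or infinite. By Proposition~\ref{pro:necessary}(3), the submanifold $N\subset M^5$ violates (4).\qed

\subsection*{The examples}
We begin with the manifolds that motivated~\cite{Shamir}.

\begin{corollary}
\label{cor:homogeneous}
Let $M=G/G'$, where $G$ is a simply connected compact Lie group and $G'$ is a closed connected subgroup, possibly trivial. Then $\varphi_N$ is an isomorphism for every submanifold $N\subset M$ and every commutative ring $k$.
\end{corollary}
\begin{proof}
The manifold $M$ is $\mathbb{F}_p$-elliptic for every prime $p$, by~\cite[Example~3.2]{FHT2}; see also~\cite[Section~5]{JM}. Rational Betti numbers are bounded by mod $p$ Betti numbers, so $M$ is also $\mathbb{Q}$-elliptic. Apply Theorem~\ref{thm:elliptic}.
\end{proof}

From now on $k$ is a field. Inside an arbitrary $M$, Theorem~\ref{thm:criterion}, Proposition~\ref{pro:builds} and Corollaries~\ref{cor:FHT} and~\ref{cor:torsion} combine to give a criterion on homology.

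\begin{corollary}
Let $N\subset M$ be a $k$-elliptic submanifold such that $H_*(\Omega N;k)$ injects into $H_*(\Omega M;k)$. Then $\varphi_N$ is an isomorphism if and only if $H_*(\fib_N;k)$ is locally finite over $H_*(\Omega N;k)$.\qed
\end{corollary}

For instance, suppose that an embedded sphere of dimension at least $2$ gives a non-nilpotent class $x\in H=H_*(\Omega M;k)$. Then $\varphi_N$ is an isomorphism exactly when $x$ acts locally nilpotently on $H/Hx$. We finish with two families in which failure occurs inside $M$ itself.

\begin{example}
\label{ex:sum}
Let $M=(S^a\times S^b)\#(S^c\times S^d)$ with $a,b,c,d\geq2$ and $a+b=c+d$, and let $N=S^a\times\{*\}$. We show that $HH^i(\ee_N)\neq0$ for arbitrarily large $i$. In particular, the algebras in Question~\ref{que:BCT} are not isomorphic.

The complement $U$ of a tubular neighbourhood of $N$ is homotopy equivalent to $S^a\vee S^c\vee S^d$, and the first sphere is homotopic to $N$ in $M$. Since $N$ has trivial normal bundle, there are triangles
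\[ W_U\to k\to\Sigma^bW_N,\qquad W_N\to W_U\to\Sigma^cR\oplus\Sigma^dR,\qquad \Sigma^{a-1}R\to R\to W_N. \]
Applying the functor $L$ attached to $W_N$ gives $Lk\simeq\Sigma^cLR\oplus\Sigma^dLR$ and $LR\simeq\Sigma^{a-1}LR$. To see that $LR\neq0$, recall that $R_{S^a}\simeq k[x]$ with $|x|=a-1$. Pulling $k[x^{\pm1}]$ back along a retraction $M\to S^a$ gives a nonzero $W_N$-null module $Y$, and $\Hom_R(LR,Y)\simeq Y$. Thus $B_{W_N}$ is nonzero and periodic, and Proposition~\ref{pro:necessary}(2) applies.
\end{example}

\begin{example}
\label{ex:highly}
Let $M$ be $(n-1)$-connected of dimension $2n$, with $n\geq3$ and middle Betti number $b\geq3$. Then $M$ is homotopy equivalent to a wedge of $b$ spheres $S^n$ with a $2n$-cell attached. The Adams--Hilton model~\cite{AH} of $R$ is free on cycles $a_1,\dots,a_b$ of degree $n-1$ and an element $z$ whose boundary is a quadratic expression $q(a_1,\dots,a_b)$. Choose a nonzero $\lambda\in\bar k^{\,b}$ with $q(\lambda)=0$, say with $\lambda_1\neq0$. Sending $a_i$ to $\lambda_it$ and $z$ to $0$ defines a map from this model to the graded division ring $Y=\bar k[t^{\pm1}]$, where $|t|=n-1$.

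By the Whitney trick the first sphere is homotopic to an embedded sphere $N$. The module $Y$ is $W_N$-null, because $a_1$ acts invertibly on it. On the other hand, $k$ has $b$ cells in degree $n$ and only two others, so $\pi_*\Hom_R(k,Y)$ has rank at least $b-2>0$ over $Y$. Therefore $k\notin\thick(W_N)$, and $\varphi_N$ is not an isomorphism.
\end{example}

\end{document}
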